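\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ty}{\mathfrak{p}}
\newcommand{\co}{\mathfrak{q}}

\begin{document}

\title{On the exact range of validity of the mild It\^o formula\\ in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mild It\^o formula of Da Prato, Jentzen \& R\"ockner was extended by Cox, Jentzen, Kurniawan \& Pu\v{s}nik to UMD Banach spaces with type~2 and to diffusions with a square integrable $\gamma$-norm. In this article we drop both hypotheses, ask only that the stochastic convolution exists, and determine exactly when the formula survives. For test functions of class $C^{1,r}$, $r\ge2$, from a UMD space $E$ to a UMD space $\V$ it holds if and only if $E$ has cotype~2 or $\co(E)<\min\{r,3\ty(\V),4\}$, where $\co$ and $\ty$ are the cotype and type indices. The same criterion governs the standard It\^o formula. The case $r=2$ answers a question of Brze\'zniak, Van Neerven, Veraar \& Weis. On $L^p$ with $p\ge4$ the formula fails even for a real polynomial of degree four.
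\end{abstract}

\tableofcontents

\section{Introduction}

A mild solution $X$ of a stochastic partial differential equation is usually not an It\^o process in its state space. Da Prato, Jentzen \& R\"ockner~\cite[Theorem~1]{DJR} found a substitute for It\^o's formula in Hilbert spaces, the mild It\^o formula. It expands a test function along $s\mapsto S_{s,T}X_s$, where $S$ is the evolution family of the equation. Cox, Jentzen, Kurniawan \& Pu\v{s}nik~\cite[Theorem~3.5]{CJKP} extended it to $C^{1,2}$ test functions between UMD (unconditional martingale differences) Banach spaces $\check V$ and $\V$ with type~2. They require the mild diffusion $Z$ to satisfy
\begin{equation}\label{eq:L2}
\P\Big(\int_0^T\|S_{s,T}Z_s\|_{\gamma(U,\check V)}^2\,ds<\infty\Big)=1 .
\end{equation}
Their proof rests on the standard It\^o formula of Brze\'zniak, Van Neerven, Veraar \& Weis~\cite[Theorem~2.4]{BNVW}. That formula holds in all UMD spaces, again under a hypothesis of the form~\eqref{eq:L2}. Type~2 is therefore easily removed as long as~\eqref{eq:L2} is kept and the stochastic integrals exist.

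The real restriction is~\eqref{eq:L2}. The stochastic integral exists precisely when the integrand belongs to $\gamma(L^2(0,T;U),\check V)$ (see~\cite{NVW}), and this implies~\eqref{eq:L2} only in spaces with cotype~2. In $L^p$ with $p>2$, for instance, many stochastic convolutions are not covered. Whether the hypothesis can be omitted for $C^{1,2}$ functions was left open in~\cite[Remark~2.9]{BNVW}. The other Banach space It\^o formulas known to us also impose conditions of this kind: type~2 and square integrability for anticipating integrands~\cite{PV}, or the existence of a suitable quadratic variation in the pathwise setting~\cite{Hirai}.

In this work we show that the mild It\^o formula holds for all mild It\^o processes and all $\V$-valued test functions of class $C^{1,r}$ if and only if
\begin{equation}\label{eq:criterion}
\check V\text{ has cotype }2
\qquad\text{or}\qquad
\co(\check V)<\min\{r,\,3\ty(\V),\,4\};
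\end{equation}
see Theorem~\ref{thm:mild} in Subsection~\ref{sec:mildito} for the formula and Theorem~\ref{thm:char} in Subsection~\ref{sec:char} for the equivalence. All endpoint cases are included. In particular, for $C^{1,2}$ functions hypothesis~\eqref{eq:L2} can be omitted exactly in spaces with cotype~2. For real-valued test functions on $L^p(0,1)$ the formula holds for every $r\ge2$ if $1<p\le2$, exactly for $r>p$ if $2<p<4$, and for no $r$ if $p\ge4$. In the real-valued counterexamples the process is a Gaussian martingale, and its image under the test function is not even a semimartingale. Sufficiency of the first alternative in~\eqref{eq:criterion} follows from~\cite{BNVW}. Sufficiency of the second, and necessity, are new. Spaces without the UMD property are not treated.

The positive part is based on an estimate for the second order term (see Proposition~\ref{prop:sewing} in Subsection~\ref{sec:sewing}). It combines the martingale cancellation of L\^e's stochastic sewing lemma~\cite{Le} with the counting of stopping times used for variation estimates of martingales (cf.\ Pisier \& Xu~\cite{PX}). Smoothness was traded against type and cotype, in the context of $R$-boundedness, by Hyt\"onen \& Veraar~\cite{HV}. Our counterexamples have relatives in the theory of differences of convex functions: Zelen\'y~\cite{Zeleny} constructed a $C^{1,1}$ function on $\ell^p$, $p>2$, which is not such a difference, and Kalton, Konyagin \& Vesel\'y~\cite{KKV} connected this property for quadratic forms with UMD. We also use two classical devices, Takagi-type series and the unboundedness of triangular truncation~\cite{KP}.

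\subsection{Notation}

All state spaces are real and separable. We write $L(E,F)$ and $L^{(2)}(E,F)$ for the bounded linear and bilinear maps, and $\gamma(H,E)$ for the $\gamma$-radonifying operators. The space $\mathcal P_k(E,F)$ of continuous $k$-homogeneous polynomials carries the supremum norm on the unit ball. We put
\[
\ty(E)=\sup\{p\in[1,2]\colon E\text{ has type }p\},\qquad
\co(E)=\inf\{q\in[2,\infty]\colon E\text{ has cotype }q\}.
\]

Let $r\in[2,\infty)$, $k=\lfloor r\rfloor$, and $\alpha=r-k$. A function $\varphi\colon[a,b]\times E\to F$ is of class $C^{1,r}$ if $\varphi,\partial_t\varphi,\partial_x\varphi,\dots,\partial_x^k\varphi$ exist and are jointly continuous and, when $\alpha>0$, every point has a neighbourhood on which $\partial_x^k\varphi$ is $\alpha$-H\"older in $x$, uniformly in $t$. Derivatives are Fr\'echet derivatives. These classes decrease with $r$. By $C^r_b(E)$ we denote the Banach space of $\varphi\in C^k(E,\R)$ for which the maximum of $\sup_x\|\varphi^{(j)}(x)\|$, $0\le j\le k$, and (when $\alpha>0$) of the $\alpha$-H\"older seminorm of $\varphi^{(k)}$ is finite.

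The symbols $\gamma_1,\gamma_2,\dots$ stand for independent standard normal random variables. Constants $C$ may change from line to line. We abbreviate ``uniformly in time, in probability'' by ucp.

\section{Trace integrals in UMD Banach spaces}

\subsection{Setting}\label{sec:setting}

Let $T\in(0,\infty)$, let $(\Omega,\mathcal F,\P)$ be a probability space with a normal filtration $\F=(\F_t)_{t\in[0,T]}$, let $U\neq\{0\}$ be a separable Hilbert space with orthonormal basis $\U$, and let $W$ be an $\operatorname{Id}_U$-cylindrical $\F$-Wiener process. The notions below are also used on subintervals of $[0,T]$.

An \emph{$E$-valued integrand} is a map $Z\colon[0,T]\times\Omega\to L(U,E)$ such that $Zu$ is predictable for every $u\in U$. It is \emph{stochastically integrable} if there is a continuous adapted $E$-valued process $M=\int_0^\cdot Z\,dW$ such that for every $x^*\in E^*$ we have $Z^*x^*\in L^2(0,T;U)$ and $\langle M,x^*\rangle=\int_0^\cdot Z^*x^*\,dW$ a.s. It is \emph{truncated} if the processes $Zu$, $u\in\U$, are bounded and all but finitely many of them vanish.

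A \emph{multiplier} is a predictable map $\theta\colon[0,T]\times\Omega\times\U\to[-1,1]$. The integrand $\theta Z$ is defined by $(\theta Z)_su=\theta(s,u)Z_su$ for $u\in\U$.

\subsection{Preliminary results}

The following facts are standard; see~\cite[Chapter~4]{HNVW1}, \cite[Chapter~7]{HNVW2}, and, for item~(v), Maurey \& Pisier~\cite{MP}.

\begin{proposition}\label{prop:geometry}
Let $E$ be a UMD space. Then
\begin{enumerate}[(i)]
\item $E$ is reflexive, $E^*$ is UMD, $\ty(E)>1$, $\co(E)<\infty$, and $1/\ty(E^*)+1/\co(E)=1$,
\item if $E$ has type $p$, then $\E\|\sum_id_i\|^p\le C\sum_i\E\|d_i\|^p$ for all $E$-valued martingale difference sequences,
\item $\|\sum_{k\le N}\gamma_k\E[\gamma_kf]\|_{L^2(\Omega;E)}\le C\|f\|_{L^2(\Omega;E)}$ for all $N$ and $f$,
\item $E$ has cotype~2 if and only if $\sum_k\|x_k\|^2\le C\,\E\|\sum_k\gamma_kx_k\|^2$ for all finite sequences in $E$, and
\item if $\dim E=\infty$, then for every $N$ there is a linear map $\iota\colon\ell^{\ty(E)}_N\to E$ with $\|a\|\le\|\iota a\|\le2\|a\|$ for all $a$.
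\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:integral}
Assume the setting in Subsection~\ref{sec:setting} and let $E$ be a UMD space. An $E$-valued integrand $Z$ is stochastically integrable if and only if it is a.s.\ the kernel of an operator in $\gamma(L^2(0,T;U),E)$, whose norm we denote by $|Z|_\gamma$. For such integrands
\begin{enumerate}[(i)]
\item $\E\sup_t\|\int_0^tZ\,dW\|^q\le C_q\,\E|Z|_\gamma^q$ for $q\in(1,\infty)$,
\item $\int_0^\cdot Z^n\,dW\to0$ ucp whenever $|Z^n|_\gamma\to0$ in probability,
\item $|\theta Z|_\gamma\le|Z|_\gamma$ for every multiplier $\theta$, and $|\theta_nZ-\theta Z|_\gamma\to0$ a.s.\ if the multipliers $\theta_n$ converge pointwise to $\theta$,
\item $t\mapsto\one_{(0,t]}Z$ is continuous and adapted with values in $\gamma(L^2(0,T;U),E)$, and
\item if $E$ has cotype $q$, then a.s.\ $\sum_i|\one_{I_i}Z|_\gamma^q\le C|Z|_\gamma^q$ for all disjoint intervals $I_i$.
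\end{enumerate}
\end{proposition}

Everything up to item~(iv) is contained in~\cite[Section~2 and Theorems~5.5 and~5.9]{NVW}; see also~\cite[Proposition~2.1]{BNVW}. For item~(v), note that $\gamma(L^2(0,T;U),E)$ is a subspace of an $E$-valued $L^2$-space and so has cotype $q$, and that $|\sum_i\pm\one_{I_i}Z|_\gamma\le|Z|_\gamma$.

We interpret the second order term in the same weak way as the stochastic integral.

\begin{definition}[Trace integral]\label{def:trace}
Let $\V$ be a Banach space and let $f\colon[0,T]\times\Omega\times\U\to\V$ be predictable. We say that $\int_0^\cdot\sum_{u\in\U}f(s,u)\,ds$ \emph{exists} and equals $A$ if $A$ is a continuous adapted $\V$-valued process such that for every $y^*\in\V^*$ we have a.s.
\[
\int_0^T\sum_{u\in\U}|\langle f(s,u),y^*\rangle|\,ds<\infty,\qquad
\langle A_t,y^*\rangle=\int_0^t\sum_{u\in\U}\langle f(s,u),y^*\rangle\,ds\quad(t\in[0,T]).
\]
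\end{definition}

For $\V=\R$ this is just absolute convergence. The next lemma is a time-integrated form of~\cite[Lemma~2.3]{BNVW}.

\begin{lemma}\label{lem:trace}
Assume the setting in Subsection~\ref{sec:setting}, let $E,\V$ be UMD spaces, let $Z$ be a truncated stochastically integrable $E$-valued integrand, and let $\theta$ be a multiplier. Then a.s., for all intervals $I\subseteq[0,T]$ and all $\beta\in L^{(2)}(E,\V)$,
\[
\Big\|\int_I\sum_{u\in\U}\theta(s,u)\,\beta(Z_su,Z_su)\,ds\Big\|\le\|\beta\|\,|\one_IZ|_\gamma^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Fix $\omega$ and let $R,R'$ be the operators with kernels $\one_I\theta Z$ and $\one_IZ$. Split $I$ into $n$ intervals $J$ of equal length. Let $(h_i)$ enumerate the finitely many orthonormal functions $|J|^{-1/2}\one_Ju$ with $u\in\U$ and $Zu\not\equiv0$. Taking the expectation over the $\gamma_i$ only, we get
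\[
\Big\|\sum_i\beta(Rh_i,R'h_i)\Big\|
=\Big\|\E\,\beta\Big(\sum_i\gamma_iRh_i,\sum_i\gamma_iR'h_i\Big)\Big\|
\le\|\beta\|\,|\one_IZ|_\gamma^2 .
\]
The sum on the left is the integral in the statement with $\theta Zu$ and $Zu$ replaced by their averages over the intervals $J$. These averages converge in $L^2(I;E)$ as $n\to\infty$, which proves the lemma.
\end{proof}

\subsection{A sewing estimate}\label{sec:sewing}

We now let the bilinear form depend on time. The point is that no $L^2(0,T;\gamma(U,E))$-norm of $Z$ enters the bound.

\begin{proposition}\label{prop:sewing}
Assume the setting in Subsection~\ref{sec:setting}, let $q\in[2,4)$, $p\in(1,2]$, $\kappa>q-2$, $K\ge1$ with $q<3p$, let $E,F$ be UMD spaces with cotype $q$, and let $\V$ be a UMD space with type $p$. Let $Z$ and $\Phi$ be stochastically integrable integrands with values in $E$ and $F$, with $Z$ truncated, and put $N=\int_0^\cdot\Phi\,dW$. Let $b,G,G'$ be continuous adapted separably valued processes in $[0,\infty)$, $L^{(2)}(E,\V)$, and $L(F,L^{(2)}(E,\V))$, with $b$ nondecreasing. Assume that a.s.\ $|Z|_\gamma$, $|\Phi|_\gamma$, $b_T$, $\sup_t\|G_t\|$, and $\sup_t\|G_t'\|$ are at most $K$ and that for all $s\le t$
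\begin{equation}\label{eq:controlled}
\|G_t-G_s-G_s'(N_t-N_s)\|\le K\big(\|N_t-N_s\|+(b_t-b_s)^{1/q}\big)^\kappa .
\end{equation}
Let $\theta$ be a multiplier and put
\[
A_t=\int_0^t\sum_{u\in\U}\theta(s,u)\,G_s(Z_su,Z_su)\,ds,\qquad
\Delta=|Z|_\gamma^2\,\sup_t\|G_t\| .
\]
Then there are $C,\eta>0$, depending only on $p,q,\kappa,K,E,F,\V$, such that for all $m\in\N$ and $\varepsilon>0$ both $\E\|A_T\|$ and $\varepsilon\,\P(\sup_t\|A_t\|\ge\varepsilon)$ are bounded by
\begin{equation}\label{eq:sewing}
C\big(2^{m(q-2)}\|\Delta\|_{L^2(\Omega)}+2^{-\eta m}\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:sewing}]
It suffices to bound $\E\|A_T\|$. The second bound then follows on replacing $\theta$ by $\one_{(0,\rho]}\theta$, where $\rho$ is the minimum of $T$ and the first time at which $\|A\|$ reaches $\varepsilon$.

\emph{Step 1: random partitions.} For $s\le t$ let
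\[
\Gamma(s,t)=\max\Big\{\sup_{v\in[s,t]}\|N_v-N_s\|,\ |\one_{(s,t]}Z|_\gamma,\ (b_t-b_s)^{1/q}\Big\}.
\]
This function is continuous and vanishes on the diagonal. By items~(i) and~(v) of Proposition~\ref{prop:integral}, every nondecreasing sequence of stopping times satisfies
\begin{equation}\label{eq:count0}
\E\sum_i\Gamma(\tau_i,\tau_{i+1})^q\le C .
\end{equation}
Call $0$ and $T$ the points of level $-1$. For $j\ge0$ define the points of level $j$ as follows. Let $\tau^j_0=0$, and let $\tau^j_{i+1}$ be the first $t>\tau_i^j$ such that either $\Gamma(\tau^j_i,t)=2^{-j}$ or $t$ is a point of level $j-1$; put $\tau^j_{i+1}=T$ if $\tau^j_i=T$. These are stopping times, and by continuity they reach $T$ after finitely many steps.

Let $\Pi_j$ be the set of nonempty intervals $I=(s_I,t_I]=(\tau^j_i,\tau^j_{i+1}]$ and let $\nu_j$ be their number. Then $\Pi_j$ refines $\Pi_{j-1}$, and $\Gamma(s_I,t_I)\le2^{-j}$ for $I\in\Pi_j$, with equality unless $t_I$ is a point of level $j-1$. Thus~\eqref{eq:count0} gives $\E\nu_j\le\E\nu_{j-1}+C2^{jq}$, and hence
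\begin{equation}\label{eq:count}
\E\nu_j\le C2^{jq}.
\end{equation}

\emph{Step 2: Riemann sums.} Put $Q_I(\beta)=\int_I\sum_u\theta(s,u)\beta(Z_su,Z_su)\,ds$ and $\Sigma_j=\sum_{I\in\Pi_j}Q_I(G_{t_I})$. By~\eqref{eq:controlled} the oscillation of $G$ on the intervals of $\Pi_j$ tends to zero uniformly. Since $Z$ is truncated, $\Sigma_j\to A_T$ a.s. Lemma~\ref{lem:trace}, H\"older's inequality, and item~(v) of Proposition~\ref{prop:integral} show that
\[
\|\Sigma_m\|\le\sup_t\|G_t\|\sum_{I\in\Pi_m}|\one_IZ|_\gamma^2\le C\nu_m^{1-2/q}\Delta .
\]
As $2-4/q<1$, the Cauchy--Schwarz and Jensen inequalities together with~\eqref{eq:count} yield
\begin{equation}\label{eq:first}
\E\|\Sigma_m\|\le C2^{m(q-2)}\|\Delta\|_{L^2(\Omega)} .
\end{equation}

\emph{Step 3: consecutive levels.} For $J\in\Pi_{j+1}$ let $I=I(J)\in\Pi_j$ be the interval containing $J$. Applying~\eqref{eq:controlled} on $[s_I,t_I]$ and on $[s_I,t_J]$ we obtain
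\[
G_{t_I}-G_{t_J}=G'_{s_I}(N_{t_I}-N_{t_J})+R_J,\qquad\|R_J\|\le C2^{-j\kappa}.
\]
Write $N_{t_I}-N_{t_J}$ as the sum of the increments of $N$ over the later intervals of $\Pi_{j+1}$ in $I$, and interchange the two summations. This gives
\[
\Sigma_j-\Sigma_{j+1}=\sum_{J\in\Pi_{j+1}}Q_J(R_J)+\sum_{J\in\Pi_{j+1}}Q_{(s_I,s_J]}\big(G'_{s_I}(N_{t_J}-N_{s_J})\big).
\]
By Lemma~\ref{lem:trace} and~\eqref{eq:count}, the expected norm of the first sum is at most $C2^{jq}4^{-j}2^{-j\kappa}$.

Consider the term $J=(\tau^{j+1}_i,\tau^{j+1}_{i+1}]$ of the second sum. Here $s_I$ is the last point of level $j$ not exceeding $\tau_i^{j+1}$. The operator $y\mapsto Q_{(s_I,s_J]}(G'_{s_I}y)$ is therefore $\F_{\tau_i^{j+1}}$-measurable, and its norm is at most $K4^{-j}$. So the terms of the second sum, indexed by $i$, are martingale differences of norm at most $K8^{-j}$, and at most $\nu_{j+1}$ of them are nonzero. By item~(ii) of Proposition~\ref{prop:geometry} the expected norm of the second sum is at most $C(2^{jq}8^{-jp})^{1/p}$.

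We conclude that $\E\|\Sigma_j-\Sigma_{j+1}\|\le C2^{-\eta j}$ with $\eta=\min\{\kappa+2-q,\,3-q/p\}>0$. Summing over $j\ge m$ and using~\eqref{eq:first} finishes the proof of Proposition~\ref{prop:sewing}.
\end{proof}

\section{Mild stochastic calculus without square integrability}

\subsection{Mild It\^o processes}

\begin{definition}[Mild It\^o process]\label{def:mild}
Assume the setting in Subsection~\ref{sec:setting}, let $\check V\subseteq V\subseteq\hat V$ be continuously and densely embedded Banach spaces, and let $\check V$ be UMD. A predictable $V$-valued process $X$ is a \emph{mild It\^o process} with evolution family $S$, mild drift $Y$, and mild diffusion $Z$ if
\begin{enumerate}[(i)]
\item $S_{s,t}\in L(\hat V,\check V)$, $0\le s<t\le T$, is measurable in $(s,t)$ for the strong operator topology and $S_{t,v}S_{s,t}=S_{s,v}$ for $s<t<v$,
\item $Y$ is a predictable $\hat V$-valued process and $Z$ is a $\hat V$-valued integrand, and
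\item for every $t\in(0,T]$ the integrand $(S_{s,t}Z_s)_{s<t}$ is stochastically integrable in $\check V$, and a.s.\ $\int_0^t\|S_{s,t}Y_s\|_{\check V}\,ds<\infty$ and
\[
X_t=S_{0,t}X_0+\int_0^tS_{s,t}Y_s\,ds+\int_0^tS_{s,t}Z_s\,dW_s .
\]
\end{enumerate}
\end{definition}

In spaces with type~2 square integrability implies stochastic integrability. Hence, up to a shift of time, this class contains the processes of~\cite[Definition~3.1]{CJKP}. As in~\cite[Lemmas~3.2 and~3.3]{CJKP} we associate with $X$ the continuous $\check V$-valued process
\begin{equation}\label{eq:Xbar}
\bar X_t=S_{0,T}X_0+\int_0^tS_{s,T}Y_s\,ds+\int_0^tS_{s,T}Z_s\,dW_s,\qquad t\in[0,T].
\end{equation}
The operator $S_{t,T}$ is bounded on $\check V$ and commutes with both integrals. Consequently,
\begin{equation}\label{eq:Xbar2}
\P(\bar X_T=X_T)=1\qquad\text{and}\qquad\P(\bar X_t=S_{t,T}X_t)=1\quad(0\le t<T).
\end{equation}

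\subsection{Standard It\^o formula}

\begin{theorem}\label{thm:standard}
Assume the setting in Subsection~\ref{sec:setting}, let $E,\V$ be UMD spaces, let $r\in[2,\infty)$, and let $\varphi\colon[0,T]\times E\to\V$ be of class $C^{1,r}$. Let $X_0$ be $\F_0$-measurable, let $Y$ be predictable with $\int_0^T\|Y_s\|_E\,ds<\infty$ a.s., let $Z$ be a stochastically integrable $E$-valued integrand, and put $X=X_0+\int_0^\cdot Y\,ds+\int_0^\cdot Z\,dW$. Assume one of the following:
\begin{enumerate}[(A)]
\item $Z\in L^2(0,T;\gamma(U,E))$ a.s., which is automatic if $E$ has cotype~2;
\item $\co(E)<\min\{r,3\ty(\V),4\}$.
\end{enumerate}
Then
\begin{enumerate}[(i)]
\item $\partial_x\varphi(\cdot,X)Z$ is stochastically integrable in $\V$,
\item $\int_0^\cdot\sum_{u\in\U}\partial_x^2\varphi(s,X_s)(Z_su,Z_su)\,ds$ exists in the sense of Definition~\ref{def:trace}, and
\item a.s., for all $t\in[0,T]$,
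\begin{equation}\label{eq:standard}
\begin{split}
\varphi(t,X_t)={}&\varphi(0,X_0)+\int_0^t\big[\partial_t\varphi(s,X_s)+\partial_x\varphi(s,X_s)Y_s\big]\,ds\\
&+\int_0^t\partial_x\varphi(s,X_s)Z_s\,dW_s
+\frac12\int_0^t\sum_{u\in\U}\partial_x^2\varphi(s,X_s)(Z_su,Z_su)\,ds .
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Under~(A) this is~\cite[Theorem~2.4 and Remark~2.5]{BNVW}. The absolute convergence in Definition~\ref{def:trace} follows there from~\cite[Lemma~2.3]{BNVW} after changing the signs of the vectors $Z_su$ in one argument.

From now on assume~(B). After decreasing $r$ we can choose $p>1$ and $q\ge2$ such that $E$ has cotype $q$, $\V$ has type $p$, $q<r<4$, $r\ne3$, and $q<3p$. Put
\[
\kappa=q(r-2)/r,\qquad\text{so that}\qquad q-2<\kappa<r-2<q .
\]
Write $g=\partial_x^2\varphi$. Let $g'=\partial_x^3\varphi$ if $r>3$ and $g'=0$ if $r<3$.

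\emph{Step 1: a Taylor estimate.} The cylinder of radius $\rho$ about $(t,x)$ is the set $\{(s,y)\colon|s-t|<\rho,\ \|y-x\|<\rho\}$. Call a cylinder $K$-good if on it $\partial_t\varphi$, the derivatives $\partial_x^j\varphi$ for $j\le\lfloor r\rfloor$, and the H\"older quotients in $x$ of $\partial_x^{\lfloor r\rfloor}\varphi$ are bounded by $K$. For $K\in\N$ let $O_K$ be the set of centres of $K$-good cylinders of radius greater than $1/K$. These sets are open and increase to $[0,T]\times E$.

Suppose that the cylinder of radius $1/(2K)$ about $(s,x)$ is $K$-good. Choose $\delta_K\in(0,1)$ with $2\delta_K+\delta_K^{q/r}<1/(2K)$. We claim that for $0<\delta\le\delta_K$, $0\le t-s\le\delta^q$, and $\|y-x\|\le2\delta$,
\begin{equation}\label{eq:taylor}
\|g(t,y)-g(s,x)-g'(s,x)(y-x)\|\le C_K\delta^\kappa .
\end{equation}
To see this, put $\rho=\delta^{q/r}$ and $\psi=\varphi(t,\cdot)-\varphi(s,\cdot)$. For $\|h\|\le\rho$ we have $\|\psi(y+h)\|\le K\rho^r$. Taylor's formula, in which the odd terms cancel, gives
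\[
\|\psi(y+h)+\psi(y-h)-2\psi(y)-\psi''(y)(h,h)\|\le CK\rho^r .
\]
By polarization, $\|g(t,y)-g(s,y)\|\le CK\rho^{r-2}=CK\delta^\kappa$. Moreover, $\|g(s,y)-g(s,x)-g'(s,x)(y-x)\|\le K(2\delta)^{r-2}$. This proves~\eqref{eq:taylor}.

\emph{Step 2: truncation and localization.} Let $\U_n\uparrow\U$ be finite sets. Let $\theta_n(s,u)$ be the indicator of $\{u\in\U_n,\ \|Z_su\|\le n\}$, and put
\[
Z^n=\theta_nZ,\qquad M=\int_0^\cdot Z\,dW,\qquad M^n=\int_0^\cdot Z^n\,dW,\qquad X^n=X-M+M^n .
\]
The integrands $Z^n$ are truncated. By Proposition~\ref{prop:integral}, $|Z^n-Z|_\gamma\to0$ a.s.\ and $X^n\to X$ ucp.

Put $b_t=\int_0^t(1+\|Y_s\|)\,ds$ and, with $\inf\emptyset=T$,
\begin{align*}
\tau_K&=\inf\{t\colon(t,X_t)\notin O_K\text{ or }\|M_t\|+|\one_{(0,t]}Z|_\gamma+b_t\ge K\},\\
\tau_{K,n}&=\tau_K\wedge\inf\{t\colon\|X^n_t-X_t\|\ge1/(2K)\}.
\end{align*}
The graph of each path of $X$ is compact, so a.s.\ $\tau_K=T$ for all large $K$. Also, $\P(\tau_{K,n}=\tau_K)\to1$ as $n\to\infty$. On $\{\tau_K>0\}$ the cylinders of radius $1/(2K)$ about $(t,X_t)$, $t\le\tau_K$, and about $(t,X^n_t)$, $t\le\tau_{K,n}$, are $K$-good.

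Stop the processes
\begin{equation}\label{eq:data}
G=\one_{\{\tau_K>0\}}\,g(\cdot,X),\qquad G'=\one_{\{\tau_K>0\}}\,g'(\cdot,X),\qquad N=M,\qquad b
\end{equation}
at $\tau_K$. We check that they satisfy~\eqref{eq:controlled} with a constant $C_K$ in place of $K$. Let $s<t\le\tau_K$ and $\delta=\|M_t-M_s\|+(b_t-b_s)^{1/q}$. If $\delta\le\delta_K$, then $t-s\le\delta^q$, and $X_t-X_s$ differs from $M_t-M_s$ by at most $\delta^q\le\min\{\delta,\delta^\kappa\}$ in norm. So~\eqref{eq:taylor} gives the bound. If $\delta>\delta_K$, it suffices to note that $G$, $G'$, and $N$ are bounded. The same argument applies to $X^n$ and $M^n$ stopped at $\tau_{K,n}$, with a constant independent of $n$.

\emph{Step 3: existence of the trace integral.} Put
\[
A^n_t=\int_0^t\sum_{u\in\U}g(s,X_s)(Z^n_su,Z^n_su)\,ds .
\]
Since the indicators $\theta_n$ increase, $A^n-A^l$ is, for $l\le n$, the same integral with $Z^n-Z^l$ in place of $Z^n$. Apply Proposition~\ref{prop:sewing} to~\eqref{eq:data} and the integrand $\one_{(0,\tau_K]}(Z^n-Z^l)$. By dominated convergence the corresponding $\Delta$ tends to zero in $L^2(\Omega)$ as $l,n\to\infty$. Letting first $l,n\to\infty$, then $m\to\infty$ in~\eqref{eq:sewing}, and finally $K\to\infty$, we find that $A^n$ converges ucp to a continuous adapted process $A$.

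Fix $y^*\in\V^*$. Apply Proposition~\ref{prop:sewing} with target space $\R$ and $p=2$ to $y^*\circ G$, the integrand $\one_{(0,\tau_K]}Z^n$, and the multiplier $\theta(s,u)=\operatorname{sgn}\langle g(s,X_s)(Z_su,Z_su),y^*\rangle$. The resulting bound does not depend on $n$, so monotone convergence gives
\[
\E\int_0^{\tau_K}\sum_{u\in\U}|\langle g(s,X_s)(Z_su,Z_su),y^*\rangle|\,ds<\infty .
\]
Dominated convergence now identifies $\langle A,y^*\rangle$ with the scalar integral. This proves item~(ii).

\emph{Step 4: passage to the limit.} Let $\tilde A^n$ be defined like $A^n$ with $g(s,X^n_s)$ in place of $g(s,X_s)$. Apply Proposition~\ref{prop:sewing} with $F=E\oplus E$, the integrand $\one_{(0,\tau_{K,n}]}Z^n$, and
\[
N=(M^n,M),\qquad G=g(\cdot,X^n)-g(\cdot,X),\qquad G'(y_1,y_2)=g'(\cdot,X^n)y_1-g'(\cdot,X)y_2 .
\]
These processes and $b$ are stopped at $\tau_{K,n}$, and $G,G'$ are multiplied by $\one_{\{\tau_K>0\}}$. Step~2 verifies the hypotheses uniformly in $n$. By continuity of $g$ and compactness of the graph of $X$, the bounded random variables $\sup_t\|G_t\|$ tend to zero in probability. As in Step~3 we get $\tilde A^n-A^n\to0$ ucp, and hence $\tilde A^n\to A$ ucp.

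Each $Z^n$ satisfies~(A), so~\eqref{eq:standard} holds for $X^n$. Its left-hand side, its Bochner integral, and its trace integral converge ucp to those for $X$. Therefore $\int_0^\cdot\partial_x\varphi(s,X^n_s)Z^n_s\,dW_s$ converges ucp to a continuous adapted process $L$.

Let $y^*\in\V^*$. Real continuous local martingales starting at zero tend to zero ucp if and only if their quadratic variations do~\cite[Proposition~17.6]{Kallenberg}. Hence $(\partial_x\varphi(\cdot,X^n)Z^n)^*y^*$ converges in probability in $L^2(0,T;U)$. Testing with each $u\in\U$ shows that the limit is $(\partial_x\varphi(\cdot,X)Z)^*y^*$, and so $\langle L,y^*\rangle$ is the stochastic integral of this process. Items~(i) and~(iii) follow, and Theorem~\ref{thm:standard} is proved.
\end{proof}

\subsection{Mild It\^o formula for stopping times}\label{sec:mildito}

\begin{theorem}[Mild It\^o formula]\label{thm:mild}
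Let $X$ be a mild It\^o process as in Definition~\ref{def:mild}, let $\bar X$ be given by~\eqref{eq:Xbar}, let $\V$ be a UMD space, let $r\in[2,\infty)$ and $t_1\in[0,T)$, let $\varphi\colon[t_1,T]\times\check V\to\V$ be of class $C^{1,r}$, and let $\tau\colon\Omega\to[t_1,T]$ be a stopping time. Assume~\eqref{eq:L2} or~\eqref{eq:criterion}. Then
\begin{enumerate}[(i)]
\item $s\mapsto\partial_t\varphi(s,S_{s,T}X_s)$ and $s\mapsto\partial_x\varphi(s,S_{s,T}X_s)S_{s,T}Y_s$ are a.s.\ Bochner integrable on $(t_1,T)$,
\item $s\mapsto\partial_x\varphi(s,S_{s,T}X_s)S_{s,T}Z_s$ is stochastically integrable on $(t_1,T)$,
\item the last integral below exists on $[t_1,T]$ in the sense of Definition~\ref{def:trace}, and
\item a.s.
\begin{align*}
\varphi(\tau,\bar X_\tau)={}&\varphi(t_1,S_{t_1,T}X_{t_1})+\int_{t_1}^\tau\partial_x\varphi(s,S_{s,T}X_s)S_{s,T}Z_s\,dW_s\\
&+\int_{t_1}^\tau\big[\partial_t\varphi(s,S_{s,T}X_s)+\partial_x\varphi(s,S_{s,T}X_s)S_{s,T}Y_s\big]\,ds\\
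&+\frac12\int_{t_1}^\tau\sum_{u\in\U}\partial_x^2\varphi(s,S_{s,T}X_s)(S_{s,T}Z_su,S_{s,T}Z_su)\,ds .
\end{align*}
\end{enumerate}
For $\tau=T$ the left-hand side equals $\varphi(T,X_T)$ a.s.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mild}]
Apply Theorem~\ref{thm:standard} on $[t_1,T]$ to $\bar X$ and evaluate~\eqref{eq:standard} at $\tau$. By~\eqref{eq:Xbar2} and Fubini's theorem, $\bar X_s=S_{s,T}X_s$ for $ds\otimes\P$-almost all $(s,\omega)$. This substitution changes none of the integrals, and the theorem follows.
\end{proof}

\begin{remark}
Under~\eqref{eq:L2} the trace integral is the Bochner integral of~\cite{CJKP}, so Theorem~\ref{thm:mild} contains the formula of~\cite[Theorem~3.5]{CJKP}. In general it is not a Bochner integral. Take $\varphi(x)=(x_k^2)_k$ from $\ell^3$ to $\ell^{3/2}$, $U=\R$, $S=\operatorname{Id}$, and $Z=(k|J_k|)^{-1/2}e_k$ on disjoint intervals $J_k$. Then~\eqref{eq:criterion} holds with $r=4$, and the trace integral is $2\sum_ke_k/k$, which does not converge absolutely.
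\end{remark}

\section{Necessity of the conditions}

\subsection{Irregular test functions}

For $N\in\N$ let $e_k=\one_{((k-1)/N,\,k/N]}$, $1\le k\le N$. Let $L^q_N$ be the span of these functions in $L^q(0,1)$; it is isometric to $\ell^q_N$. The first lemma transfers constructions from $L^q$ to general UMD spaces.

\begin{lemma}\label{lem:quotient}
Let $E$ be an infinite dimensional UMD space and let $q=\co(E)$. Then there is a $C$ such that for every $N$ there are $\pi\in L(E,L^q_N)$ and $x_1,\dots,x_N\in E$ with
\[
\|\pi\|\le C,\qquad\pi x_k=e_k,\qquad\E\Big\|\sum_k\gamma_kx_k\Big\|^2\le1 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:quotient}]
Items~(i) and~(v) of Proposition~\ref{prop:geometry} provide $\iota\colon(L^q_N)^*\to E^*$ with $\|a\|\le\|\iota a\|\le2\|a\|$. Its adjoint $\pi\colon E\to L^q_N$ has norm at most $2$, and every $y\in L^q_N$ has a preimage of norm at most $\|y\|$. By the Bartle--Graves selection theorem there is a random variable $f$ with $\pi f=\sum_k\gamma_ke_k$ and $\|f\|\le2\|\pi f\|$. Thus $\|f\|_{L^2(\Omega;E)}\le2\|\gamma_1\|_{L^q(\Omega)}$. The vectors $x_k=\E[\gamma_kf]$ satisfy $\pi x_k=e_k$, and item~(iii) of Proposition~\ref{prop:geometry} bounds $\E\|\sum_k\gamma_kx_k\|^2$ independently of $N$. Rescaling $\pi$ and the $x_k$ proves the lemma.
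\end{proof}

Let $\mathcal D_j$ be the set of dyadic subintervals of $(0,1]$ of length $2^{-j}$. For such an interval $I$ let $I^-$ and $I^+$ be its left and right halves, and put $m_I(y)=|I|^{-1}\int_Iy^2$. Fix a function $\Psi_1\in C_c^\infty(\R^2)$ with support in $(\frac34,\frac54)\times(-\frac14,\frac14)$ and $\Psi_1(1,0)=1$, and put $\Psi_2(a,b)=(a-b)^2$. For $\Psi\in\{\Psi_1,\Psi_2\}$, $n\in\N$, and signs $\epsilon_j\in\{-1,1\}$ define
\begin{equation}\label{eq:f}
f(y)=\sum_{j=0}^{n-1}\epsilon_j\sum_{I\in\mathcal D_j}|I|\,\Psi\big(m_{I^-}(y),m_{I^+}(y)\big).
\end{equation}

\begin{lemma}\label{lem:f}
Let $f$ be given by~\eqref{eq:f}. Then, uniformly in $n$ and in the signs,
\begin{enumerate}[(i)]
\item $\|f\|_{C^r_b(L^r(0,1))}\le C_r$ if $\Psi=\Psi_1$ and $r\in(2,\infty)$, and
\item $\|f\|_{\mathcal P_4(L^4(0,1),\R)}\le4$ if $\Psi=\Psi_2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
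For item~(ii), note that $|I|(m_{I^-}(y)-m_{I^+}(y))^2$ is four times the square of a Haar coefficient of $y^2$. Bessel's inequality gives $|f(y)|\le4\|y\|_4^4$.

For item~(i) put $|h|_I=m_I(h)^{1/2}$ and $f_I=\Psi_1(m_{I^-},m_{I^+})$. Let $\mathcal A(y)$ be the set of intervals $I$ in~\eqref{eq:f} for which $(m_{I^-}(y),m_{I^+}(y))$ lies in the support of $\Psi_1$. For these intervals $|y|_I\le1$. The chain rule therefore gives, for all $j\ge0$,
\begin{equation}\label{eq:fI}
|f_I^{(j)}(y)(h_1,\dots,h_j)|\le C_j\,\one_{\mathcal A(y)}(I)\prod_{i=1}^j|h_i|_I .
\end{equation}

The numbers
\[
d_I=\tfrac12\big(e^{-m_{I^-}(y)}+e^{-m_{I^+}(y)}\big)-e^{-m_I(y)}
\]
are nonnegative by convexity. For $I\in\mathcal A(y)$ they exceed an absolute constant $c>0$. Telescoping shows that $\sum_{I\subseteq J}|I|d_I\le|J|$ for every dyadic $J$. Hence $\sum_{I\in\mathcal A(y),\,I\subseteq J}|I|\le|J|/c$. The dyadic Carleson embedding theorem, applied to $h^2$ with exponent $r/2>1$, now yields
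\begin{equation}\label{eq:carleson}
\sum_{I\in\mathcal A(y)}|I|\le C,\qquad\sum_{I\in\mathcal A(y)}|I|\,|h|_I^r\le C_r\|h\|_r^r .
\end{equation}
By H\"older's inequality, \eqref{eq:fI} and~\eqref{eq:carleson} bound $f^{(j)}$ on $L^r$ for $j\le k=\lfloor r\rfloor$.

If $\alpha=r-k>0$, then~\eqref{eq:fI} for $j=k$ and $j=k+1$ gives
\[
|(f_I^{(k)}(y)-f_I^{(k)}(y'))(h_1,\dots,h_k)|\le C\,\one_{\mathcal A(y)\cup\mathcal A(y')}(I)\,|y-y'|_I^\alpha\prod_{i=1}^k|h_i|_I .
\]
H\"older's inequality with exponents $r/\alpha,r,\dots,r$ and~\eqref{eq:carleson} then bound the H\"older seminorm of $f^{(k)}$. This proves Lemma~\ref{lem:f}.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}

Let $E$ and $\V$ be UMD spaces. We distinguish four cases, each with its own Banach space $\B(E)$ of test functions:
\begin{enumerate}[(a)]
\item $E$ does not have cotype~2, and $\B(E)=C^2_b(E)$;
\item $2<r\le\co(E)$, and $\B(E)=C^r_b(E)$;
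\item $\co(E)\ge4$, and $\B(E)=\mathcal P_4(E,\R)$;
\item $3\ty(\V)\le\co(E)<4$, and $\B(E)=\mathcal P_3(E,\V)$.
\end{enumerate}
In each case $E$ is infinite dimensional, and every closed subspace of finite codimension falls under the same case.

Let $w$ be a real Brownian motion. A \emph{block} is a deterministic step function $z\colon(0,1]\to E$ with $|z|_\gamma\le1$, and we write $M^z=\int_0^\cdot z\,dw$. A \emph{strategy} consists of deterministic times $0=t_0<\dots<t_l=1$ and $[-1,1]$-valued random variables $h_i$ which are measurable with respect to $\sigma(w_s\colon s\le t_{i-1})$. For $\varphi\in\B(E)$ put
\[
\Lambda\varphi=
\begin{cases}
\sum_ih_i\big(\varphi(M^z_{t_i})-\varphi(M^z_{t_{i-1}})\big)&\text{in cases (a), (b), (c)},\\[4pt]
\int_0^1\varphi''(M^z_s)(z_s,z_s)\,ds&\text{in case (d)}.
\end{cases}
\]

\begin{lemma}\label{lem:blocks}
In each of the cases (a)--(d), and for every $L>0$, there are a block, a strategy, and a function $\varphi\in\B(E)$ with $\|\varphi\|_{\B(E)}\le1$ and $\P(\|\Lambda\varphi\|>L)\ge\frac12$.
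\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
It is enough to achieve $\|\varphi\|_{\B(E)}\le C$ with $C$ independent of $L$.

\emph{Case (a).} By item~(iv) of Proposition~\ref{prop:geometry} there are nonzero $x_1,\dots,x_N\in E$ with $\E\|\sum_k\gamma_kx_k\|^2\le\frac14$ and $\sum_k\|x_k\|^2>4L$. Let $x_k^*$ be a norming functional of $x_k$. Choose a functional $x_0^*$ of norm one which annihilates $x_1,\dots,x_N$, and a vector $x_0$ with $\langle x_0,x_0^*\rangle=1$ and $\|x_0\|\le2$. The direction $x_0$ will serve as a clock.

Choose $\lambda>1$ with $\P(\lambda^{-1}\le|\gamma_1|\le\lambda)\ge1-\frac1{4N}$. Put $s_0=0$ and $s_k=\frac14(2\lambda^2)^{k-N}$ for $1\le k\le N$. The compact sets $D_k=\{y\in\R\colon s_k/\lambda\le|y|\le\lambda s_k\}$ are disjoint. Take $\chi_k\in C_c^\infty(\R,[0,1])$ with disjoint supports and $\chi_k=1$ on $D_k$.

By Brownian scaling we may work on $(0,2N]$. Let
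\[
z=(s_k^2-s_{k-1}^2)^{1/2}x_0\ \text{ on }(2k-2,2k-1],\qquad z=x_k\ \text{ on }(2k-1,2k].
\]
Then $|z|_\gamma\le\frac12+2s_N=1$. For $a>0$ put
\[
\varphi_a(x)=a^2\sum_{k=1}^N\chi_k(\langle x,x_0^*\rangle)\cos(\langle x,x_k^*\rangle/a).
\]
As the supports are disjoint, $\|\varphi_a\|_{C^2_b(E)}\le2$ for all small $a$.

On $[2k-1,2k]$ the process $\langle M^z,x_0^*\rangle$ is constant, with law $\mathcal N(0,s_k^2)$. On the same interval $B^k=\langle M^z,x_k^*\rangle$ is a Brownian motion with variance rate $\|x_k\|^2$. Hence, on an event of probability at least $\frac34$, we have $\varphi_a(M^z)=a^2\cos(B^k/a)$ on $[2k-1,2k]$ for all $k$. The scalar It\^o formula gives
\begin{multline*}
-\int_{2k-1}^{2k}\cos(B^k_t/a)\,d\big[a^2\cos(B^k_t/a)\big]\\
=a\int_{2k-1}^{2k}\cos(B^k_t/a)\sin(B^k_t/a)\,dB^k_t+\frac{\|x_k\|^2}{2}\int_{2k-1}^{2k}\cos^2(B^k_t/a)\,dt .
\end{multline*}
As $a\to0$ this tends to $\|x_k\|^2/4$ in probability, by the Riemann--Lebesgue lemma for the occupation density of $B^k$. Fix a small $a$ and then a fine partition containing the integers. Take $h_i=-\cos(B^k_{t_{i-1}}/a)$ if $(t_{i-1},t_i]\subseteq(2k-1,2k]$ for some $k$, and $h_i=0$ otherwise. Since left-point Riemann sums converge in probability to the stochastic integral, this strategy has the required property.

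\emph{The blocks for cases (b), (c), (d).} Let $q=\co(E)$, take $\pi,x_1,\dots,x_N$ from Lemma~\ref{lem:quotient}, and let $z=\sqrt N\,x_k$ on $((k-1)/N,k/N]$. This is a block. With $\gamma_k=\sqrt N(w_{k/N}-w_{(k-1)/N})$ we have
\begin{equation}\label{eq:path}
\pi M^z_{i/N}=\sum_{k\le i}\gamma_ke_k .
\end{equation}

\emph{Cases (b) and (c).} Let $f$ be as in~\eqref{eq:f}, with $\Psi=\Psi_1$ in case~(b) and $\Psi=\Psi_2$ in case~(c), and put $\varphi=f\circ\pi$. The space $L^q(0,1)$ embeds contractively in $L^r(0,1)$ in case~(b) and in $L^4(0,1)$ in case~(c). Hence Lemma~\ref{lem:f} bounds $\|\varphi\|_{\B(E)}$ independently of $n$, $N$, and the signs.

Keep $n$ fixed and let $N\to\infty$ through powers of two. By~\eqref{eq:path} and the law of large numbers, $m_I(\pi M^z_t)\to|I\cap(0,t]|/|I|$ in probability for every dyadic rational $t$ and every dyadic interval $I$. Since $\Psi(0,0)=\Psi(1,1)=0$, it follows that
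\[
\varphi(M^z_t)\to\Theta(t)=\sum_{j=0}^{n-1}\epsilon_j2^{-j}\psi(2^jt)
\]
in probability. Here $\psi$ is the $1$-periodic Lipschitz function with $\psi(t)=\Psi(\min\{2t,1\},\max\{2t-1,0\})$ on $[0,1]$.

We have $\psi(0)=\psi(1)=0$ and $\psi(\frac12)=1$, so $\int_0^1|\psi'|\ge2$. By the Khintchine and Cauchy--Schwarz inequalities, the average of $\int_0^1|\Theta'|$ over all signs is at least
\[
c\int_0^1\Big(\sum_{j<n}\psi'(2^jt)^2\Big)^{1/2}dt\ge\frac{c}{\sqrt n}\sum_{j<n}\int_0^1|\psi'(2^jt)|\,dt\ge2c\sqrt n
\]
with an absolute constant $c>0$. We can thus choose $n$, the signs, and a dyadic partition $(t_i)$ such that $\sum_i|\Theta(t_i)-\Theta(t_{i-1})|>L$. The deterministic strategy $h_i=\operatorname{sgn}(\Theta(t_i)-\Theta(t_{i-1}))$ then works for all large $N$.

\emph{Case (d).} Let $p=\ty(\V)$. Then $1<p<2$, so $\V$ is infinite dimensional and there is a linear map $\iota\colon L^p_N\to\V$ with $\|y\|\le\|\iota y\|\le2\|y\|$. Define the discrete Hilbert transform by
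\[
He_k=\sum_{l\ne k}\frac{e_l}{l-k}.
\]
By the theorem of M.~Riesz it is bounded on $L^{3p/2}_N$, uniformly in $N$. Since $q\ge3p$, the cubic polynomial $f(y)=y\cdot H(y^2)$ satisfies $\|f(y)\|_p\le C\|y\|_q^3$. Put $\varphi=\iota\circ f\circ\pi$; its norm is bounded independently of $N$.

From $e_k\cdot He_k=0$ we get $f''(y)(e_k,e_k)=2y\cdot He_k$. On the $k$-th time interval, $\pi M^z$ is the sum of $\sum_{l<k}\gamma_le_l$ and a multiple of $e_k$. Therefore
\[
\Lambda\varphi=2\,\iota\sum_{k=1}^N\sum_{l<k}\frac{\gamma_le_l}{l-k}
=-2\,\iota\sum_{l=1}^N\Big(\sum_{i=1}^{N-l}\frac1i\Big)\gamma_le_l .
\]
Comparing the $L^p$-norm with the $L^1$-norm we obtain $\|\Lambda\varphi\|\ge2\log(N/2)\,N^{-1}\sum_{l\le N/2}|\gamma_l|$. This tends to infinity in probability, which finishes the proof of Lemma~\ref{lem:blocks}.
\end{proof}

\begin{theorem}\label{thm:counter}
Assume the setting in Subsection~\ref{sec:setting}, let $u\in\U$ and $w=Wu$, and let one of the cases (a)--(d) hold. Then there are $\varphi\in\B(E)$ and a deterministic function $z\colon[0,T]\to E$, stochastically integrable with respect to $w$, such that for the continuous Gaussian martingale $M=\int_0^\cdot z\,dw$
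\begin{enumerate}[(i)]
\item in cases (a), (b), (c) the real process $\varphi(M)$ is not a semimartingale, and
\item in case (d) the integral $\int_0^\cdot\varphi''(M_s)(z_s,z_s)\,ds$ does not exist in the sense of Definition~\ref{def:trace}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We choose blocks $z^1,z^2,\dots$ recursively. Let $P_n$ be a bounded projection on $E$ whose kernel is the finite dimensional span of the values of $z^1,\dots,z^{n-1}$, and let $E_n$ be its range. Choose $c_n>0$ such that the map $\varphi\mapsto c_n\varphi(2^nP_n\,\cdot)$ is a contraction from $\B(E_n)$ to $\B(E)$. Lemma~\ref{lem:blocks}, applied in $E_n$ with $L=n/c_n$, provides $z^n$, a strategy, and a function $\varphi_n$. Put $\psi_n=c_n\varphi_n(2^nP_n\,\cdot)$, so that $\|\psi_n\|_{\B(E)}\le1$.

Let $J_n=(T(1-2^{1-n}),T(1-2^{-n})]$ and let $\sigma_n\colon J_n\to(0,1]$ be the increasing affine bijection. Define $z=2^{-n}|J_n|^{-1/2}z^n\circ\sigma_n$ on $J_n$ and $z(0)=z(T)=0$. Since $|\one_{J_n}z|_\gamma\le2^{-n}$, this function is stochastically integrable. On $J_n$ we have $2^nP_nM=M^{z^n}\circ\sigma_n$, where $M^{z^n}$ is driven by the rescaled increments of $w$ on $J_n$.

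Transfer the $n$-th strategy to $J_n$ by the same scaling. For $\varphi\in\B(E)$ let $\Lambda_n\varphi$ be the corresponding elementary integral with respect to $\varphi(M)$ in cases (a), (b), (c), and let $\Lambda_n\varphi=\int_{J_n}\varphi''(M_s)(z_s,z_s)\,ds$ in case~(d). Each $\Lambda_n$ is linear and continuous from $\B(E)$ to the space of random variables with convergence in probability. By construction,
\[
\P(\|\Lambda_n\psi_n\|>n)\ge\tfrac12 ,
\]
so the family $(\Lambda_n)$ is not equicontinuous. By the Banach--Steinhaus theorem for maps into topological vector spaces~\cite[Theorem~2.6]{Rudin}, there is a $\varphi\in\B(E)$ for which $(\Lambda_n\varphi)_n$ is unbounded in probability.

The integrals of predictable processes bounded by $1$ with respect to a semimartingale form a set which is bounded in probability. This proves item~(i). If the trace integral $A$ existed in case~(d), then $\Lambda_n\varphi$ would be its increment over $J_n$ and hence bounded by $2\sup_t\|A_t\|$. This proves item~(ii).
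\end{proof}

\subsection{Characterization}\label{sec:char}

\begin{theorem}\label{thm:char}
Assume the setting in Subsection~\ref{sec:setting}, let $E$ and $\V\neq\{0\}$ be UMD spaces, and let $r\in[2,\infty)$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item the conclusions of Theorem~\ref{thm:mild} hold for all mild It\^o processes with $\check V=E$ and all $\V$-valued test functions of class $C^{1,r}$;
\item the conclusions of Theorem~\ref{thm:standard} hold for all $X_0$, $Y$, all stochastically integrable $Z$, and all $\V$-valued test functions of class $C^{1,r}$;
\item $E$ has cotype~2, or $\co(E)<\min\{r,3\ty(\V),4\}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Theorems~\ref{thm:standard} and~\ref{thm:mild} show that (iii) implies (i) and (ii).

Suppose that (iii) fails. If $r=2$, we are in case~(a) of Subsection~\ref{sec:counter}. If $r>2$, we are in one of the cases (b), (c), (d). Take $\varphi$, $z$, and $M$ from Theorem~\ref{thm:counter}. In cases (a), (b), (c) multiply $\varphi$ by a nonzero vector of $\V$. Then $\varphi$ is of class $C^{1,r}$. The process $M$ is an It\^o process with $Y=0$ and $Z_s=\langle\cdot,u\rangle_U\,z_s$, and it is also a mild It\^o process with $\check V=V=\hat V=E$ and $S=\operatorname{Id}$.

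Either of (i) and (ii) would imply that the trace integral exists and that $\langle\varphi(M),y^*\rangle$ is a semimartingale for every $y^*\in\V^*$. This contradicts Theorem~\ref{thm:counter}, and Theorem~\ref{thm:char} is proved.
\end{proof}

\begin{remark}
By Kwapie\'n's theorem, a space with type~2 and cotype~2 is isomorphic to a Hilbert space. Within the class of spaces considered in~\cite{CJKP}, hypothesis~\eqref{eq:L2} can therefore be omitted for $C^{1,2}$ test functions only in the Hilbertian case. Within the same class we have $3\ty(\V)=6$, so for $r>2$ it can be omitted exactly when $\co(\check V)<\min\{r,4\}$.
\end{remark}

\end{document}
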